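\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}_2}
\newcommand\tor{\operatorname{tor}}

\title[Torsion in Khovanov homology]{Torsion in Khovanov homology of homogeneously adequate and quasipositive links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quotation}
ABSTRACT.
We prove A.~Shumakovitch's conjecture on $\Z_2$-torsion in Khovanov homology for two classes of links. The first consists of the links with a homogeneously adequate Kauffman state, and contains all semi-adequate and all homogeneous links. The second consists of the quasipositive knots that are not slice, and contains all nontrivial strongly quasipositive knots, hence all L-space knots up to mirror image. We also show that the groups in the Przytycki--Sazdanovi\'c torsion formula occur as direct summands for every homogeneously adequate state. The torsion is produced by sliding dots along closed curves on a surface bounded by the link. The general conjecture remains open.
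\end{quotation}

\tableofcontents

\section{Introduction}

Khovanov homology \cite{Kh} carries torsion that the Jones polynomial does not see. A.~Shumakovitch \cite{Sh1} conjectured that torsion of order two is present for every link, apart from the unknot, the Hopf link, and the links built from these by connected and disjoint sums.

The conjecture is best understood for semi-adequate links. Let $D$ be a connected $+$-adequate diagram with $n$ crossings, and let $G'$ be the simple graph underlying the graph of the state $s_+$ (see Section~\ref{Background} for definitions). By \cite{AP,PPS}, the group $H_{n-2,n+2|D_{s_+}|-4}(D)$ has torsion $\Z_2$ when $G'$ has an odd cycle. J.~Przytycki and R.~Sazdanovi\'c \cite{PS} went one step further and proved that
\begin{equation}\label{PSformula}
\tor H_{n-4,n+2|D_{s_+}|-8}(D)=
\begin{cases}
\Z_2^{p_1(G')-1}, & \text{if $G'$ has an odd cycle,}\\
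\Z_2^{p_1(G')}, & \text{if $G'$ is bipartite,}
\end{cases}
\end{equation}
where $p_1$ is the cyclomatic number. This leaves the case in which $G'$ is a tree, that is, the case of fibered positive links. Z.~Cheng \cite{Ch} recently computed their homology in homological degree two, and deduced the conjecture for all semi-adequate knots. Outside this class, O.~Gujral and J.~Wang \cite{GW} proved it for the knots obtained from the unknot or a trefoil by a proper rational tangle replacement. R.~D\'iaz and P.~Manch\'on \cite{DM} found patterns in diagrams that force torsion.

The results on semi-adequate links come from an extreme end of the Khovanov complex, where the groups are small enough to be computed. Here we detect torsion in the interior of the complex. Call a Kauffman state \emph{homogeneously adequate} if its graph has no loops and each cycle of the graph carries markers of one sign only.

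\begin{theorem}\label{StateTheorem}
Let $s$ be a homogeneously adequate state of a connected diagram $D$. Let $G^+$ be the spanning subgraph of $G_s(D)$ formed by the edges with marker $+$, let $p_0(G^+)$ be its number of components, and let $G'$ be its underlying simple graph. Put
\[
i=\sigma(s),\qquad j=\sigma(s)+2|D_s|-4\bigl(p_0(G^+)-1\bigr).
\]
\begin{enumerate}
\item If $G'$ has an odd cycle, then $H_{i-2,j-4}(D)$ has a direct summand $\Z_2$.
\item The group $H_{i-4,j-8}(D)$ has a direct summand $\Z_2^{p_1(G')-1}$ if $G'$ has an odd cycle, and a direct summand $\Z_2^{p_1(G')}$ if $G'$ is bipartite.
\item If $G'$ is a forest, and $G^+$ has three parallel edges or two interlaced bundles, then $H_{i-6,j-12}(D)$ has a direct summand $\Z_2$.
\end{enumerate}
\end{theorem}

For $s=s_+$, part (2) gives exactly the group in \eqref{PSformula}, so the exponents cannot be increased in general. For $s=s_+$, part (3) gives torsion in the bidegree studied by Cheng. Applying the theorem to a diagram and to its mirror image, we obtain the following.

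\begin{theorem}\label{HomTheorem}
Let $L$ be a link having a diagram with a homogeneously adequate state, for instance a semi-adequate link or a homogeneous link. Then the Khovanov homology of $L$ has a direct summand $\Z_2$, unless $L$ is built from unknots and Hopf links by connected and disjoint sums.
\end{theorem}

The same method applies to quasipositive braids, whose Seifert states need not be homogeneous. We write $Kh^{r,q}$ for integral Khovanov homology in its usual gradings.

\begin{theorem}\label{QPTheorem}
Let $\gamma$ be a braid on $m$ strands, written as a product of $k$ conjugates of the standard generators. Suppose that the associated surface of $m$ discs and $k$ bands has a component of positive genus. Then $Kh^{3,\,k-m+6}(\widehat\gamma)$ has a direct summand $\Z_2$.

In particular, if $K$ is a quasipositive knot of slice genus $g>0$, then $Kh^{3,\,2g+5}(K)$ has a direct summand $\Z_2$.
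\end{theorem}

The proofs use several known tools. The dot-sliding homotopies appear in \cite{HN,BS}. Quadratic expressions in such homotopies were used by E.~Gorsky, M.~Hogancamp and A.~Mellit \cite{GHM}, and in Khovanov homology by T.~Sano \cite{Sa}, for the strands of a link. We apply them to closed curves on a surface bounded by the link. The identity that results is a form of the relation $2x\,dx=0$ in the Hochschild homology of $\Z[x]/(x^2)$, whose role in Khovanov torsion was found by Przytycki \cite{Pr}. We start from the nonzero classes that T.~Kindred \cite{Ki} attaches to a homogeneously adequate state and O.~Plamenevskaya \cite{Pl} to a quasipositive braid. The other main ingredient is an explicit cycle that records the intersection form of the surface.

Section~\ref{Background} fixes notation and recalls how Turner's differential detects torsion. Section~\ref{MainSection} contains the Main Lemma and the cycles to which it is applied. Theorems~\ref{StateTheorem} and~\ref{HomTheorem} are proved in Section~\ref{States}, and Theorem~\ref{QPTheorem} in Section~\ref{Braids}. Section~\ref{Conj} describes what is left open.

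\section{Background}\label{Background}

\subsection{Kauffman states and their graphs}

We draw diagrams on $S^2$. A \emph{state} $s$ of $D$ puts a marker $+$ (the $A$-smoothing) or $-$ (the $B$-smoothing) at each crossing. We write $\sigma(s)$ for the number of $+$ markers minus the number of $-$ markers, and $s_\pm$ for the two constant states. Smoothing all crossings gives a system $D_s$ of $|D_s|$ circles, and each crossing leaves a chord with its ends on these circles.

The circles and chords are the vertices and edges of the graph $G_s(D)$. Let $E^\pm$ be the set of edges with marker $\pm$, and let $G^\pm$ be the subgraph with all the vertices and with edge set $E^\pm$. The diagram is \emph{$\pm$-adequate} if $G_{s_\pm}(D)$ has no loops, and \emph{semi-adequate} if one of these two conditions holds.

\begin{defn}[\cite{Oz,Ki}]
The state $s$ is \emph{homogeneously adequate} if $G_s(D)$ has no loops and every cycle, including every cycle of length two, lies in $G^+$ or in $G^-$.
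\end{defn}

In an oriented diagram, the Seifert state has marker $+$ at the positive crossings and $-$ at the negative ones. It is homogeneously adequate exactly when the diagram is homogeneous in the sense of P.~Cromwell \cite{Cr}. Examples are the closures of braid words in which each generator occurs with one sign only.

A \emph{bundle} of a loopless graph is the set of all edges joining two given adjacent vertices. Edges of the same bundle are \emph{parallel}. Two distinct bundles are \emph{interlaced} if two chords of one and two chords of the other have ends alternating along a common circle. We regard $G'$ as a subgraph of $G^+$ containing one edge from each bundle. A set of edges is \emph{Eulerian} if every vertex meets an even number of them. The Eulerian sets form the first homology of the graph with coefficients in $\F$.

\subsection{Khovanov homology and Turner's differential}

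We use Viro's gradings \cite{Vi}, as in \cite{PS}. An \emph{enhanced state} is a state $s$ with a label $1$ or $x$ on each circle. Its bidegree is $(\sigma(s),\sigma(s)+2\tau)$, where $\tau$ is the number of labels $x$ minus the number of labels $1$. The differential $d$ is a signed sum of saddle maps, each changing one marker from $+$ to $-$. A saddle acts by the multiplication $\mu$ of $\Z[x]/(x^2)$ or by the comultiplication
\[
\Delta(1)=1\otimes x+x\otimes 1,\qquad \Delta(x)=x\otimes x.
\]
Thus $d$ has bidegree $(-2,0)$. The integral homology is denoted by $H_{i,j}(D)$. If $D$ is oriented with writhe $w$, then $Kh^{r,q}=H_{w-2r,\,3w-2q}(D)$. The complex of the mirror image is the dual complex, so it has the same torsion when gradings are ignored.

Let $C(D)$ denote the complex with coefficients in $\F$. The words \emph{cycle} and \emph{cocycle}, when applied to chains, refer to $(C(D),d)$. Bar-Natan's deformation \cite{BN,Tu} is the $\F[h]$-module $C(D)[h]$ with the saddle maps given by
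\[
x^2=hx,\qquad \Delta(1)=1\otimes x+x\otimes1+h\,1\otimes1,\qquad \Delta(x)=x\otimes x.
\]
Its differential is $\partial=d+hT$. Here \emph{Turner's differential} $T$ has bidegree $(-2,-4)$ and commutes with $d$.

Let $\nu$ send an enhanced state to the sum of all enhanced states obtained by changing one label $x$ to $1$. It has bidegree $(0,-4)$. The next lemma rests on an identity of Shumakovitch \cite{Sh2}, whose proof we include.

\begin{lemma}\label{Detect}
Let $z_1,\dots,z_t\in C_{i,j}(D)$ be cycles. Let $\Psi_1,\dots,\Psi_t\colon C(D)\to\F$ be linear maps such that $\Psi_ad=0$ and $\Psi_a\nu$ vanishes on cycles. If the matrix $\bigl(\Psi_a(Tz_b)\bigr)$ is invertible, then $H_{i-2,j-4}(D)$ has a direct summand $\Z_2^t$.
\end{lemma}

\begin{proof}
Over $\Z$, the map $\mu\nu-\nu\mu$ sends $x\otimes x$ to $2x$, and $\Delta\nu-\nu\Delta$ sends $1$ to $-2(1\otimes1)$. Both vanish on the other basis elements. Hence $\nu$ commutes modulo $2$ with every undeformed saddle map, and $d\nu-\nu d$ is twice an integral lift of $T$. It follows that $T=\beta\nu+\nu\beta$ on homology modulo $2$, where $\beta$ is the Bockstein homomorphism.

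Therefore $\Psi_a(Tz_b)=\Psi_a(\beta\nu z_b)$, and the part of $\beta$ with target in bidegree $(i-2,j-4)$ has rank at least $t$. The integral complex is a direct sum of complexes $\Z$ and $\Z\xrightarrow{\,l\,}\Z$. The map $\beta$ is nonzero exactly on those with $l\equiv2\pmod4$, and each of these contributes a summand $\Z_2$ to the homology.
\end{proof}

\subsection{Dots and reversed saddles}

An \emph{arc} of $D$ is an edge of its underlying four-valent graph. For an arc $p$, let $x_p$ be the operator on $C(D)[h]$ that multiplies the label of the circle containing $p$ by $x$. For a crossing $c$, let $\xi_c$ be the deformed saddle map that changes the marker at $c$ from $-$ to $+$. It is zero on states with marker $+$ at $c$. Put
\[
r_c=x_p+x_q+h,
\]
where $p$ and $q$ are opposite arcs at $c$. In either smoothing, $p$ and $q$ lie on different local strands, so both pairs of opposite arcs give the same operator.

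The operators $x_p$ commute with each other and with all saddles. Saddles at different crossings commute, and $\xi_c^2=0$. Moreover,
\begin{equation}\label{Sliding}
[\partial,\xi_c]=r_c,\qquad r_c\,\xi_c=h\,\xi_c .
\end{equation}
The first identity holds because $\Delta\mu$ is multiplication by $x\otimes1+1\otimes x+h$ and $\mu\Delta$ is multiplication by $h$. The second holds because the saddle at $c$ connects all four arcs, so that $x_p\xi_c=x_q\xi_c$.

\section{The Main Lemma and three kinds of cycles}\label{MainSection}

For a set $S$ of crossings, put
\[
\eta_S=\sum_{c\in S}\xi_c,\qquad r_S=\sum_{c\in S}r_c,\qquad
\eta_S^{(2)}=\sum_{\{c,c'\}\subset S}\xi_c\xi_{c'},
\]
where the last sum is over two-element subsets. By \eqref{Sliding},
\begin{equation}\label{Square}
[\partial,\eta_S]=r_S,\qquad
[\partial,\eta_S^{(2)}]=\sum_{c\ne c'}r_c\,\xi_{c'}=r_S\,\eta_S+h\,\eta_S .
\end{equation}

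\begin{lemma}[Main Lemma]\label{Main}
Let $\phi\colon C(D)[h]\to\F[h]$ be $\F[h]$-linear, with $\phi\partial\equiv0\pmod h$. Suppose that we are in one of the following cases, and define $\Theta$ and $\Xi$ accordingly:
\begin{enumerate}
\item[(i)] $\phi\, r_S=h\phi$; then $\Theta=\eta_S$ and $\Xi=\mathrm{id}$;
\item[(ii)] $\phi\, r_S=0$; then $\Theta=\eta_S^{(2)}$ and $\Xi=\eta_S$;
\item[(iii)] $\phi\, r_S=\phi\, r_{S'}=0$; then $\Theta=\eta_S^{(2)}\eta_{S'}$ and $\Xi=\eta_S\eta_{S'}$.
\end{enumerate}
Let $\Psi\colon C(D)\to\F$ be the reduction of $\phi\Theta$ modulo $h$. Then $\Psi d=0$, and every cycle $z\in C(D)$ with $\phi\partial\Theta z=0$ satisfies
\[
\Psi(Tz)\equiv\phi(\Xi z)\pmod h .
\]
\end{lemma}

\begin{proof}
By \eqref{Square}, the commutator $[\partial,\Theta]$ equals, in the three cases,
\begin{equation}\label{Comm}
r_S,\qquad h\,\Xi+r_S\,\eta_S,\qquad h\,\Xi+r_S\,\eta_S\eta_{S'}+r_{S'}\,\eta_S^{(2)} .
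\end{equation}
In each case we get $\phi\Theta\partial=h\,\phi\,\Xi+\phi\partial\Theta$. Reducing modulo $h$ gives $\Psi d=0$. For $z$ as in the statement we have $\partial z=hTz$, so $h\,\phi\Theta(Tz)=h\,\phi(\Xi z)$. Now divide by $h$.
\end{proof}

We next construct one kind of cycle for each case of the Main Lemma. For the rest of this section we set $h=0$ and fix a state $s$ such that $G^+$ has no loops. For $F\subset E^+$, let $[F]$ be the state obtained from $s$ by changing the markers in $F$ to $-$, with all circles labeled $x$. We say that the crossings of $F$ are \emph{switched}. Put $\psi=[\emptyset]$.

\begin{lemma}\label{LowCycles}
The chain $\psi$ is a cycle. If $\kappa\colon E^+\to\F$ is constant on each bundle of $G^+$, then $z_\kappa=\sum_{e\in E^+}\kappa(e)[e]$ is a cycle. For $S\subset E^+$ we have $\eta_Sz_\kappa=\kappa(S)\,\psi$, where $\kappa(S)=\sum_{e\in S}\kappa(e)$.
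\end{lemma}

\begin{proof}
Merging two circles labeled $x$ gives zero, so $d\psi=0$. For the same reason, the only terms of $dz_\kappa$ are $(\kappa(e)+\kappa(e'))[e,e']$ with $e$ and $e'$ parallel, and these vanish. Finally, $\xi_e[e]=\psi$ because $\Delta(x)=x\otimes x$, and $\xi_e[e']=0$ for $e'\neq e$.
\end{proof}

Suppose now that $G'$ is a forest. Then an Eulerian subset of $E^+$ meets every bundle in an even number of edges. So $H_1(G^+;\F)$ is spanned by the pairs of parallel edges.

\begin{lemma}\label{Intersection}
If $G'$ is a forest, there are a cycle $z$ and a bilinear form $\langle\ ,\ \rangle$ on $H_1(G^+;\F)$ with the following properties.
\begin{enumerate}
\item The cycle $z$ has bidegree $(\sigma(s)-4,\ \sigma(s)+2|D_s|-8)$, and each of its terms has exactly two switched crossings.
\item For all Eulerian $S,S'\subset E^+$ we have $\eta_S\eta_{S'}z=\langle S,S'\rangle\,\psi$.
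\item Let $P$ and $P'$ be pairs of parallel edges. If they lie in the same bundle, then $\langle P,P'\rangle=|P\cap P'|\bmod2$. Otherwise $\langle P,P'\rangle=1$ exactly when their ends alternate along a common circle.
\end{enumerate}
\end{lemma}

\begin{proof}
The chords of a bundle joining circles $U$ and $V$ cut the annulus between $U$ and $V$ into discs. Each disc meets $U$ and $V$ in one segment each. Choose a base point on every circle so that, for each bundle, the base points of its two circles lie on the same one of these discs. This is possible because $G'$ is a forest: choose a root in each tree and work outwards. Orient the circles arbitrarily. The ends of the chords on each circle are then linearly ordered, starting from the base point.

Number the chords $a_1,a_2,\dots$ of a bundle in their order along one of its two circles $U,V$. Switching $a_i$ and $a_j$ replaces $U$ and $V$ by two new circles. One of them, $W_{ij}$, consists of the segments of $U$ and $V$ between $a_i$ and $a_j$ that avoid the base points. Let $[a_i,a_j]^\circ$ be obtained from $[a_i,a_j]$ by changing the label of $W_{ij}$ to $1$.

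Fix a total order on the bundles. For distinct $c,c'\in E^+$ define $\omega(c,c')=\omega(c',c)\in\F$ as follows.
\begin{itemize}
\item If $c$ and $c'$ are parallel, then $\omega(c,c')=1$.
\item If they have no common circle, then $\omega(c,c')=0$.
\item If they have exactly one common circle, then $\omega(c,c')=1$ exactly when the chord from the earlier bundle comes first on that circle.
\end{itemize}
An edge $e\in E^+$ outside the bundle of $a_i$ and $a_j$ has at most one end on $U\cup V$. The definition gives
\begin{equation}\label{Omega}
\omega(a_i,e)+\omega(a_j,e)=
\begin{cases}1,&\text{if $e$ has an end on $W_{ij}$,}\\0,&\text{otherwise.}\end{cases}
\end{equation}
Define
\[
z=\sum_{\{c,c'\}\text{ parallel}}[c,c']^\circ\;+\sum_{\{c,c'\}\text{ not parallel}}\omega(c,c')\,[c,c'] .
\]
Property (1) is immediate. To see that $dz=0$, consider the component of $dz$ in which a given set $F$ of three crossings is switched. There are three cases.

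\emph{No two edges of $F$ are parallel.} Then $F$ is a forest in $G^+$. Each contribution merges two circles labeled $x$, and is zero.

\emph{$F=\{a_i,a_j,e\}$, with $e$ outside the bundle of $a_i$ and $a_j$.} The saddle at $e$ applied to $[a_i,a_j]^\circ$ is a merge. It gives $[F]$ if $e$ has an end on $W_{ij}$, and zero otherwise. The other two saddles are splits, and together they give $(\omega(a_i,e)+\omega(a_j,e))[F]$. The total is zero by \eqref{Omega}.

\emph{$F=\{a_i,a_j,a_l\}$, with $i<j<l$.} The resulting state contains the circles $W_{ij}$ and $W_{jl}$. The term $[a_i,a_j]^\circ$ contributes the labeling whose only $1$ is on $W_{ij}$. The term $[a_j,a_l]^\circ$ contributes the labeling whose only $1$ is on $W_{jl}$. The term $[a_i,a_l]^\circ$ contributes the sum of these two, because $W_{il}$ splits into $W_{ij}$ and $W_{jl}$. The total is again zero.

For distinct $c,c'\in E^+$ we have $\xi_c\xi_{c'}z=\omega(c,c')\psi$. Indeed, for parallel edges we merge the labels $1$ and $x$ and then split, and for other edges we split twice. So (2) holds with
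\[
\langle S,S'\rangle=\sum_{c\in S,\ c'\in S',\ c\ne c'}\omega(c,c') .
\]
For two pairs in the same bundle this sum is $4-|P\cap P'|$. For $P=\{a_i,a_j\}$ and $P'$ in another bundle, \eqref{Omega} shows that it is the number of chords of $P'$ with an end on $W_{ij}$. This proves (3).
\end{proof}

\section{Torsion from homogeneously adequate states}\label{States}

Let $s$ be a homogeneously adequate state of a connected diagram $D$. Call the components of $G^+$ and $G^-$, including isolated vertices, the \emph{positive} and \emph{negative zones}. Each circle lies in one zone of each sign. Let $\mathcal T$ be the graph whose vertices are the zones, with one edge for each circle, joining its two zones.

\begin{lemma}\label{Tree}
The graph $\mathcal T$ is a tree.
\end{lemma}

\begin{proof}
Put $v=|D_s|$, and choose maximal forests in $G^+$ and $G^-$. Their union is connected. It has no cycle, because a cycle would have one sign and so lie in one of the two forests. Hence $(v-p_0(G^+))+(v-p_0(G^-))=v-1$. Thus $\mathcal T$ has $v$ edges and $v+1$ vertices, and it is connected because $G_s(D)$ is.
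\end{proof}

Define an $\F[h]$-linear map $\phi\colon C(D)[h]\to\F[h]$ as follows. It takes the value $1$ on those enhancements of $s$ that have exactly one label $x$ in each negative zone. It takes the value $0$ on all other enhanced states.

The enhanced states with marker $-$ at every crossing of $E^-$ span a subcomplex $C^+\subset C(D)$. Each circle of such a state comes from a single positive zone. For a positive zone $Z$, let $\nu_Z\colon C^+\to C^+$ be the part of $\nu$ that acts on the circles coming from $Z$. Fix a positive zone $Z_0$ and put
\[
N=\prod_{Z\ne Z_0}\nu_Z .
\]
Modulo $h$, the operator $N$ commutes with the saddles, in both directions, at the crossings of $E^+$. In particular it takes cycles to cycles. It lowers the second grading by $4(p_0(G^+)-1)$. The following lemma is essentially Kindred's nonvanishing argument \cite{Ki}, in the form we need.

\begin{lemma}\label{Cocycle}
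Modulo $h$ we have $\phi\partial=0$, $\phi\nu=0$ and $\phi(N\psi)=1$. For every Eulerian set $S\subset E^+$ we have $\phi\,r_S=|S|\,h\,\phi$.
\end{lemma}

\begin{proof}
A saddle of $d$ arriving at $s$ occurs at a crossing $c\in E^-$. Since $c$ is not a loop, the saddle is a split, and it creates two circles of the same negative zone. The map $\phi$ takes equal values on the two terms of $\Delta(1)$, and vanishes on $\Delta(x)$. So $\phi d=0$.

Next, $\phi\nu$ can be nonzero only on a labeling with two labels $x$ in one negative zone and one in each of the others. On such a labeling its value is $1+1=0$.

The chain $N\psi$ is the sum of the labelings of $D_s$ with no label $1$ in $Z_0$ and exactly one label $1$ in every other positive zone. Given a labeling, orient each edge of $\mathcal T$ away from its positive zone if its label is $1$, and away from its negative zone if its label is $x$. Then $\phi(N\psi)$ counts the orientations of $\mathcal T$ in which $Z_0$ has no outgoing edge and every other vertex has exactly one. A tree has exactly one such orientation, namely the one towards $Z_0$.

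Finally, on the state $s$ the operator $r_c$ is $h$ plus the sum of the dots on the two circles joined by $c$. In the sum over an Eulerian set the dots cancel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{StateTheorem}]
We apply the Main Lemma to $\phi$, with sets of crossings contained in $E^+$. Case (i), (ii) or (iii) will be used with a cycle whose terms have $0$, $1$ or $2$ switched crossings, respectively. Each term of $\Theta$ is a product of $1$, $2$ or $3$ operators $\xi_c$ with $c\in E^+$, respectively. So $\Theta$ annihilates the cycle, and the Main Lemma applies. Also $\Psi\nu=\phi\nu\Theta=0$ modulo $h$, as Lemma~\ref{Detect} requires.

(1) Let $S$ be an odd cycle of $G'$, so that $\phi\,r_S=h\phi$. The cycle $N\psi$ has bidegree $(i,j)$. Case (i) gives $\Psi(TN\psi)=\phi(N\psi)=1$, and Lemma~\ref{Detect} applies.

(2) The Eulerian subsets of $G'$ of even cardinality form a vector space. Its dimension $t$ is $p_1(G')$ if $G'$ is bipartite, and $p_1(G')-1$ otherwise. Choose a basis $S_1,\dots,S_t$, and functions $\kappa_1,\dots,\kappa_t$ on the edges of $G'$ with $\kappa_b(S_a)=\delta_{ab}$. Extend each $\kappa_b$ to $E^+$ so that it is constant on bundles. The cycles $Nz_{\kappa_b}$ have bidegree $(i-2,j-4)$. Since $\phi\,r_{S_a}=0$, case (ii) gives cocycles $\Psi_a$ with
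\[
\Psi_a(TNz_{\kappa_b})=\phi(N\eta_{S_a}z_{\kappa_b})=\kappa_b(S_a)\,\phi(N\psi)=\delta_{ab}.
\]
Lemma~\ref{Detect} gives a summand $\Z_2^t$.

(3) By Lemma~\ref{Intersection}(3), there are pairs $P,P'$ of parallel edges with $\langle P,P'\rangle=1$. They satisfy $\phi\,r_P=\phi\,r_{P'}=0$. Let $z$ be the cycle of Lemma~\ref{Intersection}, so that $Nz$ has bidegree $(i-4,j-8)$. Case (iii) gives
\[
\Psi(TNz)=\phi(N\eta_P\eta_{P'}z)=\phi(N\psi)=1,
\]
and Lemma~\ref{Detect} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{HomTheorem}]
The Khovanov homology of every link has positive rank, since the Jones polynomial is nonzero. By the K\"unneth formula, a summand $\Z_2$ for one connected component of a diagram therefore gives one for the whole diagram. So we may assume that the diagram $D$ is connected. Let $s$ be a homogeneously adequate state of $D$, and suppose that the homology has no summand $\Z_2$.

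Passing to the mirror image exchanges the two markers and preserves torsion. So Theorem~\ref{StateTheorem} applies to $G^-$ as well as to $G^+$. By parts (1) and (2), neither graph has a cycle of length at least three. By homogeneity, the simple graph underlying $G_s(D)$ is then a tree, and each bundle has a single sign. By part (3), every bundle has at most two edges, and no two bundles of the same sign are interlaced.

Suppose that a positive bundle $\{a_1,a_2\}$ is interlaced with a negative bundle $\{b_1,b_2\}$. Let $s'$ be obtained from $s$ by switching $a_1$ and $a_2$. This replaces their two circles $U,V$ by two circles $W,W'$, which are joined by $a_1$ and $a_2$. Every other chord has at most one end on $U\cup V$, so $G_{s'}(D)$ has no loops.

Consider any other positive bundle. It is not interlaced with $\{a_1,a_2\}$, so its edges remain parallel in $G_{s'}(D)$. Identifying $W$ with $W'$ gives the same graph as identifying $U$ with $V$ in $G_s(D)$. Hence deleting this bundle still separates its two ends, and every cycle through one of its edges stays inside the bundle. This shows that $s'$ is homogeneously adequate. But $b_1$ and $b_2$ join a third circle to $W$ and to $W'$, so $a_1,b_1,b_2$ form a negative triangle. This contradicts Theorem~\ref{StateTheorem}(1) for the mirror image.

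Thus the underlying simple graph is a tree, each bundle has one sign and at most two edges, and no two bundles are interlaced. We show by induction on $|D_s|$ that a diagram with such a state represents the unknot or a connected sum of Hopf links. This is clear for one circle. Otherwise let $U$ be a leaf of the tree, with neighbor $V$. If one chord joins $U$ to $V$, then $U$ is a kink, and we remove it by a first Reidemeister move.

If two chords join $U$ to $V$, then these two circles and two chords form a standard diagram of the Hopf link, in which $V$ consists of two arcs. Every other bundle at $V$ ends on just one of these arcs. Since the underlying graph is a tree, the parts of $D$ attached to the two arcs are disjoint. So $D$ is obtained from the Hopf diagram by inserting a connected summand, possibly trivial, in each of the two arcs. Each summand has a state of the same kind with fewer circles, which completes the induction.
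\end{proof}

\begin{example}
Let $D$ be the closure of $(\sigma_1\sigma_2\sigma_3^{-1}\sigma_4^{-1})^3$, a knot diagram with twelve crossings. Its Seifert state is homogeneously adequate, with $(i,j)=(0,2)$. By Theorem~\ref{StateTheorem}(3), the group $H_{-6,-10}(D)=Kh^{3,5}$ has a summand $\Z_2$.

This knot is not semi-adequate. The loops of $G_{s_+}(D)$ are the six negative crossings, and their ends alternate in the pattern of a hexagon. By \cite{BM}, the top coefficient of the Kauffman bracket is, up to sign, the alternating count of the independent vertex sets of this hexagon, which is $1-6+9-2=2$. The same computation applies to $s_-$ and the bottom coefficient. A semi-adequate link has an extreme coefficient $\pm1$ by \cite{LT}.
\end{example}

\section{Quasipositive braids}\label{Braids}

Let
\[
\gamma=\prod_{l=1}^k w_l\,\sigma_{i_l}\,w_l^{-1}
\]
be a braid word on $m$ strands, and let $D$ be the diagram of its closure. Its writhe is $k$. Call the $k$ crossings $\sigma_{i_l}$ the \emph{band crossings}. Smoothing them according to the orientation gives the closure $D_0$ of $\prod w_lw_l^{-1}$, a diagram of the trivial link of $m$ components.

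The \emph{associated surface} $\Sigma$ is the oriented surface made of $m$ disjoint discs bounded by the components of $D_0$, joined by one band at each band crossing. It embeds in the four-ball with boundary $\widehat\gamma$. When $\widehat\gamma$ is a knot, the genus of $\Sigma$ is $(k-m+1)/2$, and this is the slice genus by \cite{Ru}.

In this section $s$ is the Seifert state, so $\psi$ is Plamenevskaya's cycle and $E^-$ is the set of negative crossings of $D$. Let $\widetilde D$ be the positive diagram obtained by changing all the crossings of $E^-$. Its Seifert state is $s_+$, and the simple graph underlying its Seifert graph is a union of paths. So Lemma~\ref{Intersection} applies to $\widetilde D$. It provides a cycle $z\in C(\widetilde D)$ and a form $\langle\ ,\ \rangle$ on the Eulerian sets of crossings.

Let $\pi\colon C(D)[h]\to C(D_0)[h]$ be the projection onto the states with marker $+$ at every band crossing. It commutes with $\partial$, with $\nu$ and with the dots, and it takes $\psi$ to the corresponding cycle of $D_0$.

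\begin{lemma}\label{QPCocycle}
There is an $\F[h]$-linear map $\phi_0\colon C(D_0)[h]\to\F[h]$ such that $\phi_0\partial=0$ and, modulo $h$, we have $\phi_0(\psi)=1$ and $\phi_0\nu=\chi d$ for some linear map $\chi\colon C(D_0)\to\F$.
\end{lemma}

\begin{proof}
Second Reidemeister moves turn $D_0$ into the closure of the trivial braid. By \cite{BN} they induce a graded homotopy equivalence $\rho$ from $C(D_0)[h]$ to $\bigl(\F[h,x]/(x^2+hx)\bigr)^{\otimes m}$ with zero differential. The class of $\psi$ is invariant under braid isotopy \cite{Pl}, so it is nonzero in the homology of $C(D_0)$. The only basis element of the target in its bidegree $(0,2m)$ is $x^{\otimes m}$. Hence $\rho(\psi)\equiv x^{\otimes m}\pmod h$.

Let $\phi_0(y)$ be the coefficient of $x^{\otimes m}$ in $\rho(y)$. Then $\phi_0\partial=0$ and $\phi_0(\psi)\equiv1$. Modulo $h$, the map $\phi_0\nu$ is a cocycle supported in bidegree $(0,2m+4)$. The homology of $C(D_0)$ vanishes there, so $\phi_0\nu$ is a coboundary.
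\end{proof}

\begin{lemma}\label{Curves}
If $\Sigma$ has a component of positive genus, then there are Eulerian sets of crossings $S$ and $S'$ with $\pi r_S=\pi r_{S'}=0$ and $\langle S,S'\rangle=1$.
\end{lemma}

\begin{proof}
Remove a small open disc from each of the $m$ discs of $\Sigma$. The remaining surface $\Sigma^\circ$ retracts onto the graph formed by the components of $D_0$ and the cores of the bands. It has a component of positive genus. So this graph contains closed paths $\lambda$ and $\lambda'$ with odd intersection number in $\Sigma^\circ$.

View $\lambda$ as a closed path in $D$. It goes straight through the crossings of $D_0$. At a band crossing it either follows the oriented smoothing or crosses the band. Let $S$ be the set of crossings at which $\lambda$ passes from one Seifert circle to another an odd number of times. This set is Eulerian. Define $S'$ from $\lambda'$ in the same way.

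Number the Seifert circles $1,\dots,m$ in order. For an arc $p$ on the circle with number $l$, put $y_p=x_p+lh$. Suppose that $\lambda$ passes from the arc $p$ to the arc $q$ at a crossing $c$. If it follows the oriented smoothing at a band crossing, then $\pi(y_p+y_q)=0$. In all other cases it moves to an adjacent Seifert circle, and $\pi(y_p+y_q)=\pi r_c$. The sum of the terms $y_p+y_q$ along $\lambda$ is zero, so $\pi r_S=0$. Likewise $\pi r_{S'}=0$.

Let $Y$ be the surface given by Seifert's algorithm for $D$. As an abstract surface it does not depend on the signs of the crossings, and $H_1(Y;\F)$ is the space of Eulerian sets. We claim that $\langle\ ,\ \rangle$ is its intersection form.

The bands of one bundle, together with their two discs, form the fiber surface of a $(2,l)$ torus link. There, the curves through consecutive pairs of bands form a basis, and two distinct ones have odd intersection number exactly when they share a band. Curves through pairs of bands in different bundles can meet only in a common disc, and they have odd intersection number exactly when their ends alternate. These values agree with Lemma~\ref{Intersection}(3), which proves the claim.

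The surface $Y$ is obtained from the Seifert surface $Y_0$ of $D_0$ by adding the $k$ bands. A collar of $\partial Y_0$ together with these bands is a copy of $\Sigma^\circ$ inside $Y$. In this copy $\lambda$ and $\lambda'$ represent the classes $S$ and $S'$. Hence $\langle S,S'\rangle=1$.
\end{proof}

It remains to carry the cycle $z$ from $\widetilde D$ to $D$. We use the standard crossing change map; compare \cite{Al}. In the next lemma $h=0$, and a tilde marks the operators of $\widetilde D$.

Identify $C(\widetilde D)$ with $C(D)$ as vector spaces, by matching enhanced states with the same smoothings and labels. This identifies the operators $r_c$ of the two diagrams. Let $f\colon C(\widetilde D)\to C(D)$ be the projection onto the enhanced states that have the oriented smoothing at every crossing of $E^-$.

\begin{lemma}\label{Change}
The map $f$ is a chain map. For any sets of crossings $S$ and $S'$, there are linear maps $M$, $f_S$ and $f_{S'}$ such that
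\[
\eta_S\eta_{S'}f+f\,\tilde\eta_S\tilde\eta_{S'}=dM+M\tilde d+r_Sf_{S'}+r_{S'}f_S .
\]
\end{lemma}

\begin{proof}
For $c\in E^-$, let $o_c$ be the saddle at $c$ towards the oriented smoothing, and let $u_c$ be the reverse saddle. In $\widetilde D$ the differential uses $u_c$, and $\tilde\xi_c=o_c$. In $D$ the differential uses $o_c$, and $\xi_c=u_c$. The saddles at all other crossings are the same in the two diagrams and commute with $f$. Since $o_cf=0$ and $fu_c=0$, the map $f$ is a chain map.

Let $f_c$ be the projection onto the enhanced states in which $c$ is the only crossing of $E^-$ without the oriented smoothing. Then
\[
df_c+f_c\tilde d=o_cf_c+f_cu_c=fo_c+u_cf=f\tilde\xi_c+\xi_cf .
\]
Put $f_S=\sum_{c\in S\cap E^-}f_c$. This map commutes with the dots, and $df_S+f_S\tilde d=\eta_Sf+f\tilde\eta_S$. For $M=\eta_Sf_{S'}+f_S\tilde\eta_{S'}$ we obtain
\[
dM+M\tilde d=r_Sf_{S'}+\eta_S\bigl(\eta_{S'}f+f\tilde\eta_{S'}\bigr)+\bigl(\eta_Sf+f\tilde\eta_S\bigr)\tilde\eta_{S'}+f_Sr_{S'} .
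\]
The two terms $\eta_Sf\tilde\eta_{S'}$ cancel, and the identity follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{QPTheorem}]
Put $\phi=\phi_0\pi$, and take $S$ and $S'$ from Lemma~\ref{Curves}. Then $\phi\partial=0$ and $\phi\,r_S=\phi\,r_{S'}=0$, so case (iii) of the Main Lemma applies to every cycle of $C(D)$. We apply it to the cycle $fz$, which has bidegree $(k-4,\,k+2m-8)$. By Lemmas~\ref{Change} and~\ref{Intersection}, modulo $h$ we have
\[
\Psi(Tfz)=\phi(\eta_S\eta_{S'}fz)=\phi(f\tilde\eta_S\tilde\eta_{S'}z)=\langle S,S'\rangle\,\phi(\psi)=1 .
\]
By \eqref{Comm} and Lemma~\ref{Curves}, $\pi[d,\Theta]=0$ modulo $h$. Therefore
\[
\Psi\nu=\phi_0\nu\,\pi\Theta=\chi\,\pi\,d\,\Theta=\chi\,\pi\,\Theta\,d ,
\]
which vanishes on cycles. Lemma~\ref{Detect} now gives a summand $\Z_2$ in
\[
H_{k-6,\,k+2m-12}(D)=Kh^{3,\,k-m+6}(\widehat\gamma).
\]
For a knot of slice genus $g>0$, the surface $\Sigma$ has genus $g$ and $k-m=2g-1$.
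\end{proof}

\begin{cor}
The Khovanov homology of a nontrivial knot has a direct summand $\Z_2$ if the knot is strongly quasipositive, almost positive, or an L-space knot.
\end{cor}

\begin{proof}
A strongly quasipositive knot has a braid presentation for which $\Sigma$ is a Seifert surface. If the knot is nontrivial, this surface has positive genus. Almost positive knots are strongly quasipositive by \cite{FLL}. L-space knots are strongly quasipositive, up to mirror image, by \cite{Ni,He}.
\end{proof}

\section{Conjectures}\label{Conj}

We have not proved Shumakovitch's conjecture in full. The Main Lemma holds for every diagram, but it needs a cocycle associated with a surface and a cycle that pairs nontrivially with it. We know of no source of such a pair for an arbitrary knot. Among quasipositive links, the cases not covered by Theorem~\ref{QPTheorem} are those in which $\Sigma$ is planar. These include the slice quasipositive knots.

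In every case treated here, the torsion was found by showing that Turner's differential is nonzero on homology. This suggests the following statement. By the identity $T=\beta\nu+\nu\beta$, it implies Shumakovitch's conjecture.

\begin{conjecture}
Turner's differential acts nontrivially on the Khovanov homology modulo $2$ of every link that is not built from unknots and Hopf links by connected and disjoint sums.
\end{conjecture}

\end{document}
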